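# A short proof of the Kaneko–Yokoyama theorems on quasi-Polish spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaneko and Yokoyama determined which translations between the standard presentations of quasi-Polish spaces are provable in $\mathsf{RCA}_0$ and which are equivalent to $\Pi^1_1\text{-}\mathsf{CA}_0$. We give a short, self-contained proof of both of their main theorems. The main device is to replace a point of a $\mathbf\Pi^0_2$ subspace of $\mathcal P(\mathbb N)$ by the stages at which it enters certain open sets. The space becomes the set of paths through a tree, with a quasi-metric that is complete because $\omega+1$ is well ordered.

## 1. Introduction

A *$\mathbf\Pi^0_2$ space* means a $\mathbf\Pi^0_2$ subspace of $\mathcal P(\mathbb N)$. The following are Theorems 1.2 and 1.3 of Kaneko and Yokoyama [KY].

**Theorem A.** $\mathsf{RCA}_0$ proves:

- (a) Every quasi-Polish space is homeomorphic to a UF space.
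- (b) Every UF space is homeomorphic to a $\mathbf\Pi^0_2$ space.
- (c) Up to homeomorphism, the following classes coincide: NP spaces, ideal spaces, $\mathbf\Pi^0_2$ spaces, and the sober spaces (spaces of points) of countably presented frames.

**Theorem B.** The following are equivalent over $\mathsf{RCA}_0$.

- (i) $\Pi^1_1\text{-}\mathsf{CA}_0$.
- (ii) Every $\mathbf\Pi^0_2$ space is homeomorphic to a UF space.
- (iii) Every UF space is homeomorphic to a quasi-Polish space.
- (iv) Every $\mathbf\Pi^0_2$ space is homeomorphic to a quasi-Polish space.

### Previous work

De Brecht [B1] proved that the quasi-Polish spaces are the $\mathbf\Pi^0_2$ spaces. The description by ideals is due to de Brecht, Pauly and Schröder [BPS]; see also [B2, BKS]. The description by frames is due to Heckmann [H]. UF spaces were studied by Mummert and Stephan [MS], and [KY] credit their equivalence with quasi-Polish spaces to Honda. Effective quasi-metrics are studied in [HRSS]. A precursor of Theorem B for closed subsets of metric spaces is due to Brown [Br]. To my knowledge, [KY] contains the only previous proof of Theorems A and B.

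### What is new

The statements are those of [KY]. The proof is simpler in three ways.

1. **Quasi-metrization.** For (iv), [KY] obtain a dense sequence by $\Sigma^1_1$ choice. They then use de Brecht's quasi-metric, a series built from reciprocals of distances to closed sets. A separate construction gives (ii). Here one tree supplies the dense sequence, the quasi-metric and its completeness, with no analytic estimates. Both (ii) and (iii) follow. The quasi-metric even satisfies the strong triangle inequality.
2. **Reversals.** For each of (ii) and (iii), [KY] use one construction to obtain $\mathsf{ACA}_0$ and another to obtain $\Pi^1_1\text{-}\mathsf{CA}_0$. Here each statement directly makes extendibility in a tree a $\Sigma^0_1$ predicate. That one principle yields both comprehension schemes.
3. **No normal forms.** The "handy" posets of [KY] and the intermediate class $\mathrm{NP}\cap\mathrm{UF}$ are not needed.

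Several ideas are borrowed. Lemma 1 is the standard observation that the axioms for ideals are $\mathbf\Pi^0_2$. Lemma 2 is a decidable version of de Brecht's construction in [B2, §3.3]. Lemma 4 modifies the formal-ball argument of [MS, B2, KY]. The use of well-ordered chains of open sets in Section 4 is related to the well-monotone quasi-uniformity; see [KF]. Section 5 keeps two ideas of [KY]: basic open sets of UF spaces are nonempty, and a descending chain can be attached to a tree.

Beyond the elementary theory of $\mathsf{RCA}_0$, we quote only two textbook facts [S, Lemmas III.1.3 and VI.1.1]. Over $\mathsf{RCA}_0$:

- $\mathsf{ACA}_0$ is equivalent to the existence of the range of every injection $\mathbb N\to\mathbb N$.
- $\Pi^1_1\text{-}\mathsf{CA}_0$ is equivalent to the existence of $\{n: T_n\text{ has a path}\}$ for every sequence of trees $T_n\subseteq\mathbb N^{<\mathbb N}$.

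## 2. Definitions

We use the codings of [KY, §3] and work in $\mathsf{RCA}_0$, except in Section 4. Formulas may have set parameters, and paths are infinite. We freely use $\Sigma^0_1$ bounding and recursion by unbounded search.

**Spaces and maps.** A space has points coded by sets and basic open sets $N_w$ indexed by numbers. In all our spaces, "$x\in N_w$" is $\Sigma^0_1$. Two points are equal when they lie in the same basic open sets.

A continuous map $h:X\to Y$ is coded by a $\Sigma^0_1$ relation $\Phi$ between indices. Every $x\in X$ must have a value $h(x)\in Y$ satisfying
$$h(x)\in N_w\iff \exists z\,(\Phi(z,w)\wedge x\in N_z).\tag{1}$$
Codes compose as relations. To give a homeomorphism, it suffices to match points so that every point on either side has a partner, and to give two codes that send partners to each other.

**$\mathbf\Pi^0_2$ spaces.** A point of $\mathcal P(\mathbb N)$ is a sequence $x_0\subseteq x_1\subseteq\cdots$ of finite sets. We treat it as its union $x$, which need not exist as a set. The basic open sets are $N_s=\{x:s\subseteq x\}$ for finite $s$.

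An open set $U$ is an enumerated union of basic open sets. Let $U^k$ be the finite union enumerated before stage $k$. Membership of $x$ in $U^k$ depends on finitely many bits of $x$, and is decidable for finite $x$. A $\mathbf\Pi^0_2$ space has the form
$$X=\{x:\forall i\,(x\in U_i\to x\in V_i)\}\tag{2}$$
for sequences of open sets $U_i,V_i$.

**Ideal spaces.** Let $\prec$ be a transitive relation on $P\subseteq\mathbb N$. The points of $\mathbf I(\prec)$ are the *chains* $p_0\prec p_1\prec\cdots$. A chain lies in $N_p$ if $p\prec p_i$ for some $i$.

**UF and NP spaces.** A *filter* on a preorder $(P,\le)$ is a point of $\mathbf I(\ge)$, that is, a decreasing sequence. We treat it as its upward closure $F$. It is *unbounded* if every lower bound of $F$ belongs to $F$. It is *non-principal* if no lower bound of $F$ belongs to $F$. These filters form the subspaces $\mathrm{UF}(P)$ and $\mathrm{NP}(P)$.

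For a strict partial order $\prec$, let $P_\prec$ be the poset in which $q\le p$ means $p\prec q$ or $p=q$. A filter on $P_\prec$ is non-principal exactly when it has a strictly decreasing subsequence. Hence the identity codes give
$$\mathrm{NP}(P_\prec)\cong\mathbf I(\prec).\tag{3}$$

**Quasi-Polish spaces.** Let $d$ be a pseudo-quasi-metric on $A\subseteq\mathbb N$. Thus $d\ge0$, $d(a,a)=0$, and the triangle inequality holds. Put $\hat d(a,b)=\max\{d(a,b),d(b,a)\}$.

A point of $X_A$ is a sequence $x=(x_n)$ in $A$ with $\hat d(x_n,x_m)<2^{-n}$ for $n<m$. Elements of $A$ are regarded as constant sequences, and $d$ extends to points by taking limits. The basic open sets are $B(a,r)=\{x:d(a,x)<r\}$ for $(a,r)\in A\times\mathbb Q_+$. Two points are equal iff $\hat d(x,y)=0$, as one sees from the triangle inequality and the balls $B(x_n,2^{1-n})$.

A sequence $(a_n)$ in $A$ is *effective left-Cauchy* if $d(a_n,a_m)<2^{-n}$ for $0<n<m$. The space $X_A$ is *quasi-Polish* if every such sequence has a point $x$ with $\hat d(a_n,x)\to0$. No rate of convergence is required.

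In [KY] this is phrased as the existence of a point $(b_n)$ with $d(a_{n+1},b_{n+1})<2^{-n}$ and $d(b_n,a_n)\to0$. Such a point is a $\hat d$-limit of $(a_n)$. Conversely, a $\hat d$-limit $x$ satisfies $d(a_n,x)\le2^{-n}$ for $n>0$, so $b_n=x_{n+1}$ works.

**Empty objects.** Enumerations of open sets and of joins may skip stages, and may be empty. Skips can be removed by padding with a fresh element $\bot$ and adding the condition $\bot\notin x$. We also allow empty spaces. If these are excluded, add one infinite branch to the tree $T$ in the proof of Lemma 6; the arguments are otherwise unchanged.

## 3. Proof of Theorem A

**Lemma 1.** *Ideal spaces, UF spaces and NP spaces are homeomorphic to $\mathbf\Pi^0_2$ spaces.*

*Proof.* Match a chain $(p_i)$ with $x=\{p:\exists i\ p\prec p_i\}$. This $x$ satisfies the following conditions, which have the form (2):

- $x\subseteq P$ and $x\ne\emptyset$;
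- $q\in x\to p\in x$, whenever $p\prec q$;
- $p,q\in x\to\exists r\in x\,(p\prec r\wedge q\prec r)$.

Conversely, let $x$ satisfy them, and list its elements as $e_0,e_1,\dots$, allowing repetitions. Put $p_0=e_0$, and search for $p_{i+1}\in x$ with $p_i\prec p_{i+1}$ and $e_i\prec p_{i+1}$. The resulting chain is matched with $x$.

The chain lies in $N_p$ iff $\{p\}\subseteq x$. A finite set $s$ is contained in $x$ iff the chain lies in some $N_r$ with $p\prec r$ for all $p\in s$. These equivalences give the two codes.

For filters, take $\prec$ to be $\ge$. For $r\in P$, the set
$$L_r=\{x:\exists p\in x\ (r\not\le p)\}$$
is open, and expresses that $r$ is not a lower bound. To obtain $\mathrm{UF}(P)$, add the conditions $x\in N_{\{r\}}\cup L_r$. To obtain $\mathrm{NP}(P)$, add the conditions $x\in N_{\{r\}}\to x\in L_r$. ∎

**Lemma 2.** *Every $\mathbf\Pi^0_2$ space is homeomorphic to $\mathbf I(\prec)$ for a strict partial order $\prec$.*

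*Proof.* Let $X$ be as in (2). For finite sets $s,t$ and numbers $m,n$, define
$$(s,m)\prec(t,n)\iff s\subseteq t\ \wedge\ m<n\ \wedge\ \forall i<m\,(s\in U_i^m\to t\in V_i^n).$$
This relation is decidable and irreflexive. It persists when $s$ and $m$ are made smaller, so it is transitive.

Match a chain $(s_j,m_j)$ with $x=\bigcup_j s_j$. If $x\in U_i$, then $i<m_j$ and $s_j\in U_i^{m_j}$ for large $j$. Hence $s_{j+1}\in V_i$, and so $x\in V_i$. Thus $x\in X$.

Conversely, let $x\in X$. For every finite $s\subseteq x$ and every $m$, $\Sigma^0_1$ bounding gives $(s,m)\prec(x_n,n)$ for all large $n$. So we can search for a subsequence of $(x_n,n)$ that is a chain. Its union is $x$.

Finally, a chain lies in $N_{(s,m)}$ iff its union contains $s$. Indeed, if $s\subseteq x$, then $s\subseteq s_j$ and $m\le m_j$ for some $j$, whence $(s,m)\prec(s_{j+1},m_{j+1})$. The converse is immediate. This equivalence gives both codes. ∎

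We next recall the frames of [KY, §3.3], identifying the generators with $\mathbb N$. An *expression* is a formal join $a=\bigvee_k\bigwedge s_k$, where the terms $s_k$ are finite sets. It names the open set $O_a=\bigcup_kN_{s_k}$. Write $a\le b$ if every term of $a$ contains a term of $b$. A finite set counts as a one-term expression.

A presentation is a sequence $R$ of pairs of expressions. A *point* of its frame is an increasing sequence $(x_i)$ of finite sets such that
$$\forall i\,\exists j\,(x_i\le u\to x_j\le v)\qquad\text{for all }(u,v)\in R.$$
The frame order $a\preceq b$ holds if, for every point with $x_0\le a$, there are $i,u,v$ with $x_i\le u$ and $v\le b$. Here either $(u,v)\in R$, or $u=v$ is a finite set or an expression occurring in $R$.

**Lemma 3.** *The spaces of points of countably presented frames are exactly the $\mathbf\Pi^0_2$ spaces. Each such frame is isomorphic to the frame of open sets of its space of points.*

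*Proof.* The condition on points says that $x\in O_u\to x\in O_v$ for all $(u,v)\in R$. So the points form a space $X$ as in (2), and every such space arises in this way.

If a point $x$ has witnesses $i,u,v$ as in the definition of $\preceq$, then $x\in O_u$, so $x\in O_v\subseteq O_b$. Conversely, if $x\in O_b$, take $i$ with $x_i\le b$ and put $u=v=x_i$. Also, every point in $O_a$ has a tail whose first term is $\le a$. Therefore $a\preceq b$ iff $X\cap O_a\subseteq O_b$, and $a\mapsto X\cap O_a$ is the required isomorphism. ∎

The usual order on formal balls, $d(a,b)+s<r$, is only $\Sigma^0_1$. In the next proof a little slack makes it decidable and also forces radii to tend to zero.

**Lemma 4.** *Every quasi-Polish space $X_A$ is homeomorphic to a UF space.*

*Proof.* For $a,b\in A$ and $s\in\mathbb Q_+$, compute a rational $\delta(a,b,s)$ between $d(a,b)$ and $d(a,b)+s$. On $A\times\mathbb Q_+$, let $(a,r)\prec(b,s)$ mean $\delta(a,b,s)+2s\le r$. Then
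$$d(a,b)+3s\le r\ \Longrightarrow\ (a,r)\prec(b,s)\ \Longrightarrow\ d(a,b)+2s\le r.\tag{4}$$
In particular, radii at least halve along $\prec$. If $(a,r)\prec(b,s)\prec(c,t)$, then
$$d(a,c)+3t\le d(a,b)+s+t\le d(a,b)+2s\le r.$$
So $\prec$ is a strict partial order.

A non-principal filter on $P_\prec$ has arbitrarily small radii, so it has no lower bound. Any other filter has a least element $(a,r)$, and omits its lower bound $(a,r/3)$. Hence $\mathrm{UF}(P_\prec)=\mathrm{NP}(P_\prec)$. By (3), it remains to show that $X_A\cong\mathbf I(\prec)$.

Match a chain $(a_i,r_i)$ with $x\in X_A$ if $\hat d(a_i,x)\to0$. A point $x$ has the partner $(x_{2i},4^{1-i})_i$, which is a chain by (4). In any chain, $r_{i+1}\le r_i/2$ and $d(a_i,a_j)<r_i$ for $i<j$. So a tail of $(a_i)$ is effective left-Cauchy, and the chain has a partner.

For partners we have $d(a_i,x)\le r_i$. If $(a,r)\prec(a_i,r_i)$, then
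$$d(a,x)\le(r-2r_i)+r_i<r.$$
Conversely, if $d(a,x)<r$, then $d(a,a_i)+3r_i<r$ for large $i$, so $(a,r)\prec(a_i,r_i)$. Thus $x\in B(a,r)$ iff the chain lies in $N_{(a,r)}$, and the identity codes give a homeomorphism. ∎

**Proof of Theorem A.** Part (a) is Lemma 4, and (b) is contained in Lemma 1. Part (c) follows from Lemmas 1–3 and (3). ∎

## 4. Quasi-metrization by entry times

**Proposition 5** ($\Pi^1_1\text{-}\mathsf{CA}_0$)**.** *Every $\mathbf\Pi^0_2$ space is homeomorphic to a quasi-Polish space.*

*Proof.* Since $\mathsf{ACA}_0$ is available, we may treat points of $\mathcal P(\mathbb N)$ as sets. Let $X$ be as in (2). By adding the trivial conditions $x\in N_s\to x\in N_s$, we may assume that each $N_s$ occurs among the $V_i$, say as $V_{\iota(s)}$.

Let $\Omega=\{0<1<\dots<\infty\}$, coded in $\mathbb N$. For every $x\subseteq\mathbb N$, define its sequence of *entry times* $x^*\in\Omega^{\mathbb N}$ by
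$$x^*(i)=\min\{k:x\in V_i^k\},\qquad\min\emptyset=\infty.$$

For $f,g\in\Omega^{\mathbb N}$, let $d(f,g)=2^{-i}$, where $i$ is least with $f(i)<g(i)$. If there is no such $i$, let $d(f,g)=0$. Thus
$$d(f,g)<2^{-n}\iff g(i)\le f(i)\text{ for all }i\le n.\tag{5}$$
The right side is a transitive relation, so $d(f,h)\le\max\{d(f,g),d(g,h)\}$. Moreover, $\hat d$ is the usual first-difference metric on $\Omega^{\mathbb N}$.

By $\Sigma^1_1$ comprehension, form the tree
$$T=\{x^*{\upharpoonright}n: x\in X,\ n\in\mathbb N\}.$$
This is the only step that goes beyond $\mathsf{ACA}_0$.

*Step 1: the paths of $T$ are exactly the $x^*$ with $x\in X$.*

Each such $x^*$ is a path. Conversely, let $f$ be a path and put
$$x=\{n:f(\iota(\{n\}))<\infty\}.$$
Fix $i$ and $k$. Choose $y\in X$ such that $y^*$ agrees with $f$ on a long initial segment. If the segment is long enough, then $y^*(i)=f(i)$, and $y$ agrees with $x$ on the finitely many bits on which $U_i^k$ and $V_i^k$ depend. Therefore
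$$x\in V_i^k\iff y\in V_i^k\iff f(i)\le k,$$
$$x\in U_i^k\ \Longrightarrow\ y\in U_i\ \Longrightarrow\ y\in V_i\ \Longrightarrow\ f(i)<\infty.$$
Since $i$ and $k$ were arbitrary, the first line gives $x^*=f$. The second then gives $x\in X$.

*Step 2: the paths of $T$ form a quasi-Polish space under $d$.*

The tree has no leaves. For $\sigma\in T$, let $a_\sigma$ be the path obtained from $\sigma$ by always taking the successor with least code. Put $A=T$ and $d(\sigma,\tau)=d(a_\sigma,a_\tau)$.

Taking $\hat d$-limits identifies the points of $X_A$ with the paths of $T$; a path $f$ is named by $(f{\upharpoonright}(n+1))_n$. This identification preserves $d$, by the triangle inequality.

Let $(f_n)$ be an effective left-Cauchy sequence of paths. By (5), for each $i$ the values $f_n(i)$, $n>i$, are nonincreasing in $\Omega$. Hence they are eventually constant. The pointwise limit $f$ exists by arithmetical comprehension. It is a path of $T$, and $\hat d(f_n,f)\to0$.

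*Step 3: $x\mapsto x^*$ is a homeomorphism.*

If $s\subseteq x$, then $x^*\le s^*$ pointwise, so $d(s^*,x^*)=0$. Also, $(x\cap\{0,\dots,n\})^*$ is eventually equal to $x^*$ in each coordinate, so it converges to $x^*$ in $\hat d$. These two facts give
$$d(a_\sigma,x^*)<r\iff\exists\text{ finite }s\subseteq x\ \big(d(a_\sigma,s^*)<r\big).$$
In the other direction, for $x\in X$,
$$s\subseteq x\iff\exists\sigma\in T\ \big(a_\sigma(\iota(s))<\infty\ \wedge\ d(a_\sigma,x^*)<2^{-\iota(s)}\big).$$
For "$\Rightarrow$", take $\sigma=x^*{\upharpoonright}(\iota(s)+1)$. For "$\Leftarrow$", (5) gives $x^*(\iota(s))<\infty$.

Both equivalences have the form (1), with arithmetical relations between indices. These relations exist as sets and are the required codes. ∎

## 5. The reversals

Call a tree $T\subseteq\mathbb N^{<\mathbb N}$ *overt* if the predicate "$\sigma$ lies on a path of $T$" is $\Sigma^0_1$. Formally, there is a set $S$ such that, for all $\sigma\in T$, this predicate is equivalent to $\exists k\ (k,\sigma)\in S$.

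**Lemma 6.** *If every tree is overt, then $\Pi^1_1\text{-}\mathsf{CA}_0$ holds.*

*Proof.* Given a sequence of trees $(T_n)$, join them at a new root to form a tree $T$. Since $T$ is overt, "$T_n$ has a path" is a $\Sigma^0_1$ predicate of $n$.

First apply this to $T_n=\{\sigma:\forall j<|\sigma|\ g(j)\ne n\}$, where $g:\mathbb N\to\mathbb N$ is given. This tree has a path iff $n\notin\operatorname{ran}g$. So $\operatorname{ran}g$ exists by $\Delta^0_1$ comprehension, and $\mathsf{ACA}_0$ holds.

Now $\Sigma^0_1$ comprehension gives $\{n:T_n\text{ has a path}\}$ for every sequence of trees. ∎

**Lemma 7.** *Each of statements* (ii) *and* (iii) *implies that every tree $T$ is overt.*

*Proof from* (ii). Order $T$ by strict extension $\subsetneq$. In $\mathbf I(\subsetneq)$, the set $N_\sigma$ is nonempty iff $\sigma$ lies on a path. By Lemma 1 and (ii), there is a homeomorphism $\mathrm{UF}(P)\to\mathbf I(\subsetneq)$ for some $P$. Let $\Phi$ be its code.

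Every basic open set $N_p$ of $\mathrm{UF}(P)$ is nonempty. To see this, put $p_0=p$. Let $p_{n+1}=n$ if $n\in P$ and $n\le_P p_n$, and let $p_{n+1}=p_n$ otherwise. Any lower bound $n$ of this filter equals $p_{n+1}$, so the filter is unbounded.

By (1), it follows that $N_\sigma\ne\emptyset$ iff $\exists p\,\Phi(p,\sigma)$. This is $\Sigma^0_1$.

*Proof from* (iii). Let $P=T\sqcup\{c_0,c_1,\dots\}$. Give each node its length as height, and put $|c_k|=k$. Define a decidable partial order by
$$q\le p\iff(p,q\in T\text{ and }q\text{ extends }p)\ \text{ or }\ (q\notin T\text{ and }|q|\ge|p|).$$

A filter whose heights are all at most $k$ omits its lower bound $c_{k+1}$. A filter with arbitrarily large heights has no lower bound. So the unbounded filters are the decreasing sequences of unbounded height.

Those that stay in $T$ are exactly the filters given by paths of $T$. Any other one runs through arbitrarily high $c_k$, so its upward closure is all of $P$. Call this single extra point $\top$. Then $\sigma$ lies on a path iff $N_\sigma$ contains a point other than $\top$.

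By (iii), take a homeomorphism $h:X_A\to\mathrm{UF}(P)$, and take $t$ with $h(t)=\top$. Then $\sigma$ lies on a path iff some $x\in X_A$ satisfies
$$h(x)\in N_\sigma\ \wedge\ \hat d(x,t)>0.$$
By (1), this condition is $\Sigma^0_1$ and $\hat d$-open in $x$. If it holds for $x=(x_n)$, it therefore holds for $x_n\in A$ for all large $n$. So the quantifier over $X_A$ can be replaced by a number quantifier over $A$, and $T$ is overt. ∎

**Proof of Theorem B.** Proposition 5 gives (i)⇒(iv). Lemma 4 gives (iv)⇒(ii), and Lemma 1 gives (iv)⇒(iii). By Lemmas 7 and 6, each of (ii) and (iii) implies (i). ∎
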